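# A short proof that the Goldman bracket characterizes homeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das, Gadgil and Nair proved that a homotopy equivalence of non-compact oriented surfaces, other than the plane and the cylinder, is homotopic to an orientation-preserving homeomorphism exactly when it commutes with the Goldman bracket. We give a short direct proof. For elements $a,b$ of a torsion-free Fuchsian group, a single coefficient of the bracket of $a^n$ with $b$ tells whether the axes of $a$ and $b$ cross, and in which direction. A bracket-preserving isomorphism therefore preserves the cyclic order at infinity, and an explicit integral produces the homeomorphism.

## 1. Introduction

Surfaces are connected, oriented, Hausdorff, second countable and, unless stated otherwise, without boundary. Let $\widehat\pi(\Sigma)$ be the set of free homotopy classes of loops in $\Sigma$. The Goldman bracket [Go] on $\mathbb Z[\widehat\pi(\Sigma)]$ is defined by
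$$[\langle\alpha\rangle,\langle\beta\rangle]=\sum_{p\in\alpha\cap\beta}\varepsilon_p\,\langle\alpha*_p\beta\rangle .$$
Here $\alpha,\beta$ are in general position, $\varepsilon_p$ is the sign of the crossing, and $*_p$ is the loop product at $p$.

**Theorem** (Das–Gadgil–Nair [DGN, Theorem 1.1]). *Let $f\colon\Sigma'\to\Sigma$ be a homotopy equivalence of non-compact oriented surfaces, where $\Sigma$ is neither the plane nor the cylinder. Then $f$ is homotopic to an orientation-preserving homeomorphism if and only if*
$$[f_*x,f_*y]=f_*[x,y]\qquad\text{for all }x,y\in\mathbb Z[\widehat\pi(\Sigma')].$$

The surfaces may have infinite type, and $f$ need not be proper.

**Previous work.** Gadgil [Ga] proved the analogue for compact surfaces with boundary. The only earlier proof of the Theorem that I know is the one in [DGN]. It homotopes $f$ to a proper map by induction over exhaustions, using filling systems of curves, trees of base points and normal forms in amalgamated products. It also relies on two substantial theorems:

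- Goldman's theorem that a vanishing bracket with a simple curve implies disjointness [Go, Theorem 5.17];
- Das's theorem that a homotopy equivalence of such surfaces which is a proper map is properly homotopic to a homeomorphism [Da].

**What is new.** The proof below uses neither theorem and no lemma of [DGN], and it constructs the homeomorphism without induction. It rests on one observation, Proposition 3:

> For large $n$, the sign of the coefficient of $\langle a^nb\rangle$ in $[\langle a^n\rangle,\langle b\rangle]$ is the sign with which the axes of $a$ and $b$ cross. The coefficient is zero if they do not cross.

Apart from the well-definedness of the bracket, we assume only textbook facts about surfaces, Fuchsian groups and the Poisson integral.

**Credits.** The use of high powers to prevent cancellation comes from Chas and Gadgil [CG], who used it to compute intersection numbers for finitely generated Fuchsian groups. Lemma 2 is a relative of their non-cancellation lemma, with a short proof that needs no finite generation. Passing from crossings of axes to a map of the circle is the classical Dehn–Nielsen strategy; see [FM, Chapter 8]. The extension to the disc is that of Douady and Earle [DE], which has been used for infinite-type surfaces in, for example, [T]. We prove the part of their theorem that we need.

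## 2. Standard facts

Let $\mathbb D$ be the Poincaré disc, $d$ its metric and $S$ its boundary circle. Let $\Gamma$ be a torsion-free discrete subgroup of $\operatorname{Aut}(\mathbb D)$. Free homotopy classes of loops in $\mathbb D/\Gamma$ are conjugacy classes $\langle g\rangle$ in $\Gamma$. We abbreviate $[\langle a\rangle,\langle b\rangle]$ to $[a,b]$, and write $Z(a)$ for the centralizer of $a$ in $\Gamma$.

A hyperbolic element $a$ has an attracting fixed point $a^+$, a repelling fixed point $a^-$, and an axis directed from $a^-$ to $a^+$. If $a,b$ are hyperbolic and their axes cross transversally, let $\iota(a,b)=\pm1$ be the sign of the crossing. In all other cases put $\iota(a,b)=0$. Thus $\iota(a,b)=1$ means that $a^+,b^+,a^-,b^-$ are distinct and in counterclockwise order.

For the first two facts below, see [B, §§5.1, 5.3].

**(F1)** Two hyperbolic elements of $\Gamma$ with a common fixed point have the same axis. Consequently, if $a$ is hyperbolic and $g\in\Gamma$ sends one of $a^\pm$ to one of $a^\pm$, then $g\in Z(a)$. Indeed, $g$ then preserves the axis of $a$, and it cannot reverse the axis because it fixes no point of $\mathbb D$. Conversely, elements of $Z(a)$ fix $a^+$ and $a^-$.

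**(F2)** The group $\Gamma$ is *of the first kind* if its limit set is $S$. In that case it is not cyclic, it contains hyperbolic elements, and all its orbits in $S$ are dense. Otherwise, a small half-plane at a point of $S$ outside the limit set misses all axes and embeds in $\mathbb D/\Gamma$.

**(F3)** Suppose that $x\ne y$ in $S$, and that $g_n\in\Gamma$ converge to the constant $x$ locally uniformly on $S\setminus\{y\}$. Then $g_n$ is hyperbolic for large $n$, with $g_n^+\to x$ and $g_n^-\to y$. Indeed, given small closed arcs about $x$ and $y$, eventually $g_n$ maps the first into its interior and $g_n^{-1}$ maps the second into its interior.

We use (F3) twice. If $a$ is hyperbolic and $b\in\Gamma$ is arbitrary, then $b^{-1}a^-\neq a^+$ by (F1), so
$$(a^nb)^+\to a^+,\qquad (a^nb)^-\to b^{-1}a^-. \tag{1}$$
If $a,b$ are hyperbolic and $a^+\ne b^+$, then $a^-\neq b^-$ by (F1), so $(a^nb^{-n})^+\to a^+$ and $(a^nb^{-n})^-\to b^+$. Hence, for hyperbolic $a_1,\dots,a_4\in\Gamma$ with distinct attracting points,
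$$(a_1^+,a_2^+,a_3^+,a_4^+)\text{ is counterclockwise}\iff \iota(a_1^na_3^{-n},\,a_2^na_4^{-n})=1\text{ for all large }n. \tag{2}$$

We also recall how to choose a convenient metric.

**Lemma 1.** *A non-compact oriented surface $\Sigma$, other than the plane and the cylinder, is homeomorphic, preserving orientation, to $\mathbb D/\Gamma$ with $\Gamma$ of the first kind.*

*Proof.* Take a pants decomposition: a locally finite family of disjoint circles cutting $\Sigma$ into spheres with three holes, each hole being a boundary circle or a puncture. Its existence is standard [AR]. (Exhaust $\Sigma$ by compact connected subsurfaces $K_j$ with no relatively compact complementary components and with $\chi(K_1)<0$. Cut $K_1$ and the layers $\overline{K_{j+1}\setminus K_j}$ into pants and annuli. Absorb the annuli into adjacent pants; an infinite chain of annuli becomes a puncture.)

Give each piece the hyperbolic metric of area $2\pi$ with geodesic boundary circles of length $1$ and cusps at the punctures, and glue. There are at most four isometry types of pieces, so the circles have collars of uniform width. A Cauchy sequence therefore eventually stays in at most two pieces, and the metric is complete. So $\Sigma=\mathbb D/\Gamma$.

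If $\Gamma$ were not of the first kind, the half-plane in (F2) would embed in a single piece. This is impossible because a half-plane has infinite area. ∎

## 3. The bracket detects crossings

**Lemma 2.** *Let $a,b,c\in\Gamma$, with $a$ hyperbolic and $c\notin Z(a)$. If $\langle a^nc\rangle=\langle a^nb\rangle$ for infinitely many $n>0$, then $b=gcg^{-1}$ for some $g\in Z(a)$.*

*Proof.* Let $n$ range over large such integers, and choose $g_n\in\Gamma$ with
$$g_n(a^nc)g_n^{-1}=a^nb. \tag{3}$$
We are free to multiply $g_n$ on the left by powers of $a^nb$. We use this freedom to confine the $g_n$ to a finite set.

Let $A$, $B_n$, $C_n$ be the axes of $a$, $a^nb$, $a^nc$, so that $g_nC_n=B_n$. By (1), $B_n$ and $C_n$ converge to geodesics $B$ and $C$, where $C$ joins $c^{-1}a^-$ to $a^+$.

By (F1), the only translate of $A$ with an endpoint at $a^+$ is $A$ itself, and $C\ne A$ because $c\notin Z(a)$. So $C$ meets $\Gamma A$ in at most countably many points. The set $\Gamma A$ is closed, being the preimage of a closed geodesic. We can therefore choose $\epsilon>0$ and points $p_n\in C_n$, converging in $\mathbb D$, with
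$$d(p_n,\Gamma A)\ge\epsilon .$$
Choose also points $q_n\in B_n$ converging in $\mathbb D$.

Adjust $g_n$ so that $g_np_n$ lies on the segment $\sigma_n$ of $B_n$ from $q_n$ to $a^nbq_n$. The endpoints of $\sigma_n$ stay at bounded distance from $A$, since $d(a^nbq_n,A)=d(bq_n,A)$. On the other hand, $d(g_np_n,A)\geq\epsilon$.

It follows that $g_np_n$ stays at bounded distance from an endpoint of $\sigma_n$. Indeed, along a unit-speed geodesic, the hyperbolic sine $u$ of the signed distance to $A$ satisfies $u''=u$. On a segment of length $L$ this gives
$$|u(t)|\le |u(0)|\,e^{-t}+|u(L)|\,e^{-(L-t)} .$$

After replacing $g_n$ by $(a^nb)^{-1}g_n$ where necessary, $g_np_n$ stays at bounded distance from $q_n$. Now both $p_n$ and $g_np_n$ stay in a compact set. By discreteness, $g_n=g_m=g$ for some $n>m$.

Multiplying (3) for $n$ by the inverse of (3) for $m$ gives $ga^{n-m}g^{-1}=a^{n-m}$. So $g$ fixes $a^+$, and $g\in Z(a)$ by (F1). Then (3) gives $gcg^{-1}=b$. ∎

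**Proposition 3.** *Let $a,b\in\Gamma$. For all large $n$, the sign ($1$, $0$ or $-1$) of the coefficient of $\langle a^nb\rangle$ in $[a^n,b]$ is $\iota(a,b)$.*

*Proof.* A trivial or parabolic class has a representative disjoint from any given smooth loop, namely a tiny loop or a horocycle far out in a cusp. So if $a$ or $b$ is not hyperbolic, then $[a^n,b]=0$ and $\iota(a,b)=0$.

Otherwise, represent $a$ and $b$ by parametrized closed geodesics $\alpha$ and $\beta$. If they have the same image, push $\beta$ slightly to one side; this removes the overlaps and keeps just the transverse crossings. We count crossings as pairs of parameter values. This is legitimate because a small perturbation separates multiple points without changing signs or classes of loop products.

Lift each of the finitely many crossings to the axis of $a$. At the $i$-th one, the lift of $\beta$ follows the axis of a conjugate $b_i$ of $b$, and the sign is $\iota(a,b_i)=\pm1$. In particular $b_i\notin Z(a)$. The loop $\alpha^n$ passes this crossing $n$ times, each time with loop product $\langle a^nb_i\rangle$. Thus, as in [CG, §3],
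$$[a^n,b]=n\sum_i\iota(a,b_i)\,\langle a^nb_i\rangle , \tag{4}$$
where the finite list $(b_i)$ does not depend on $n$. If $\iota(a,b)\ne0$, the crossing of the axes of $a$ and $b$ projects to one of our crossings, so we may take $b_1=b$.

By Lemma 2, for large $n$ the equality $\langle a^nb_i\rangle=\langle a^nb\rangle$ forces $b=gb_ig^{-1}$ with $g\in Z(a)$. In that case
$$\iota(a,b_i)=\iota(gag^{-1},gb_ig^{-1})=\iota(a,b).$$
So every term of (4) in the class $\langle a^nb\rangle$ has sign $\iota(a,b)$. If $\iota(a,b)=0$ there is therefore no such term, and if $\iota(a,b)\ne0$ there is at least one. ∎

## 4. From the circle to the disc

The next lemma is due to Douady and Earle [DE]. We prove it by solving their equation for each variable in turn; compare the alternative proof of Lecko and Partyka [LP]. The chord argument is in the spirit of the Radó–Kneser–Choquet theorem.

**Lemma 4.** *For every homeomorphism $h\colon S\to S$ there is a homeomorphism $E\colon\mathbb D\to\mathbb D$ such that $Eg=g'E$ whenever $g,g'\in\operatorname{Aut}(\mathbb D)$ satisfy $hg=g'h$.*

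*Proof.* For $z,w\in\mathbb D$ and $\xi\in S$, put
$$P_z(\xi)=\frac{1-|z|^2}{|\xi-z|^2},\qquad d\omega_z=P_z(\xi)\frac{|d\xi|}{2\pi},\qquad M_w(\xi)=\frac{\xi-w}{1-\bar w\xi},$$
and
$$V(z,w)=\int_S M_w(h(\xi))\,d\omega_z(\xi).$$
We show that the zero set of $V$ is the graph of the required map.

*Boundary values.* The function $V(\cdot,w)$ is the Poisson integral of $M_w\circ h$, and $M_w\circ h$ depends continuously on $w$ in the uniform norm. So $V$ extends continuously to $\overline{\mathbb D}\times\mathbb D$, with $V(\zeta,w)=M_w(h(\zeta))$ for $\zeta\in S$.

As $w\to\eta\in S$, we have $M_w(\xi)\to-\eta$ for all $\xi\neq\eta$. By dominated convergence, $V$ also extends continuously to $\mathbb D\times\overline{\mathbb D}$, with $V(z,\eta)=-\eta$.

So with either variable fixed in $\mathbb D$, we get a map $\overline{\mathbb D}\to\mathbb C$ that restricts to a homeomorphism of $S$. By the winding number, it has a zero in $\mathbb D$. We check that this zero is unique. Suppose that $V(z,w)=0$, and put $k=M_w\circ h$.

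*Uniqueness of $z$.* Let $z'\ne z$. On $S$, the function $1/P_z$ is the restriction of a real affine function on $\mathbb C$. So $P_z-P_{z'}$ has the same sign as an affine function. It is not identically zero and has mean zero. Hence it is positive on an open arc $I$ and negative on $S\setminus\bar I$.

Let $\lambda$ be a real affine function that vanishes on the chord spanning $k(I)$ and is positive on $k(I)$. Then $\lambda\circ k$ and $P_z-P_{z'}$ have the same sign everywhere, so
$$\lambda(V(z,w))-\lambda(V(z',w))=\int_S(\lambda\circ k)\,(P_z-P_{z'})\,\frac{|d\xi|}{2\pi}>0 .$$
Thus $V(z',w)\ne0$.

*Uniqueness of $w$.* Let $w'\neq w$ and put $v=M_w(w')\ne0$. Then $M_{w'}$ is $M_v\circ M_w$ followed by a rotation. The map $M_v$ moves every point of $S$ other than $\pm v/|v|$ towards $-v/|v|$. Therefore
$$\operatorname{Re}\Big(\bar v\int_S M_v\circ k\,d\omega_z\Big)<\operatorname{Re}\Big(\bar v\int_S k\,d\omega_z\Big)=0 ,$$
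and $V(z,w')\ne0$.

*Conclusion.* The zero set of $V$ is thus the graph of a bijection $E\colon\mathbb D\to\mathbb D$. This set is closed in both $\mathbb D\times\overline{\mathbb D}$ and $\overline{\mathbb D}\times\mathbb D$. A map into a compact space with closed graph is continuous, so $E$ and $E^{-1}$ are continuous.

Finally, suppose that $hg=g'h$. Harmonic measure satisfies $g_*\omega_z=\omega_{gz}$, and $M_{g'w}\circ g'$ is $M_w$ followed by a rotation. Hence $|V(gz,g'w)|=|V(z,w)|$, which gives $Eg=g'E$. ∎

## 5. Proof of the Theorem

Every homeomorphism of smooth surfaces is isotopic to a diffeomorphism. So, by the definition of the bracket, an orientation-preserving homeomorphism preserves it and an orientation-reversing one negates it. This proves the "only if" direction.

Conversely, suppose that $f$ commutes with the bracket. By Lemma 1, write $\Sigma=\mathbb D/\Gamma$ with $\Gamma$ of the first kind. Since $\pi_1(\Sigma')\cong\Gamma$ is not cyclic, Lemma 1 also gives $\Sigma'=\mathbb D/\Gamma'$ with $\Gamma'$ of the first kind. A lift $\tilde f\colon\mathbb D\to\mathbb D$ of $f$ satisfies $\tilde fg=\phi(g)\tilde f$ for an isomorphism $\phi\colon\Gamma'\to\Gamma$, and $f_*\langle g\rangle=\langle\phi(g)\rangle$.

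**Crossings are preserved.** The map $f_*$ is a bijection on conjugacy classes. So the coefficient of $\langle a^nb\rangle$ in $[a^n,b]$ equals that of $\langle\phi(a)^n\phi(b)\rangle$ in $[\phi(a)^n,\phi(b)]$. By Proposition 3,
$$\iota(\phi(a),\phi(b))=\iota(a,b)\qquad\text{for all }a,b\in\Gamma'. \tag{5}$$

**The map of the circle.** By (F2), some four hyperbolic elements of $\Gamma'$ have distinct attracting points in counterclockwise order. So by (2) there are $a,b\in\Gamma'$ with $\iota(a,b)=1$. Fix such a pair. By (5), $\phi(a)$ is hyperbolic.

By (F1), the stabilizers of $a^+$ and $\phi(a)^+$ are $Z(a)$ and $Z(\phi(a))=\phi(Z(a))$. Hence
$$h(ga^+)=\phi(g)\,\phi(a)^+\qquad(g\in\Gamma')$$
defines a $\phi$-equivariant bijection $\Gamma'a^+\to\Gamma\phi(a)^+$. It sends $c^+$ to $\phi(c)^+$ for every conjugate $c$ of $a$. By (2) and (5), it preserves the counterclockwise order of quadruples.

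Both orbits are dense by (F2), and an order-preserving bijection between dense subsets of $S$ extends to a homeomorphism of $S$. By continuity, the extension satisfies $hg=\phi(g)h$ for all $g\in\Gamma'$.

**The map of the surface.** Lemma 4 gives a homeomorphism $E$ of $\mathbb D$ with $Eg=\phi(g)E$ for all $g\in\Gamma'$. It descends to a homeomorphism $e\colon\Sigma'\to\Sigma$. Moving at constant speed along the geodesic from $\tilde f(z)$ to $E(z)$ is an equivariant homotopy, so $f$ is homotopic to $e$.

Finally, $e_*=f_*$ is injective and preserves the bracket, and $[a^n,b]\neq0$ for large $n$ by Proposition 3. So $e_*$ cannot also negate the bracket, and $e$ preserves orientation. ∎
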